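# Sharp decay laws for entanglement and discord in the dephased multimode Jaynes-Cummings interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an excited two-level atom that is resonantly coupled to an $N$-mode coherent field and undergoes phase damping. The infinite-dimensional mixed state is mapped, without optical truncation, onto explicit $2\times2$ blocks. We prove that the state is distillable at every positive time, so that entanglement has no sudden death, and that quantum discord tends to zero. The discord decays as a stretched exponential with exponent $1/(N+1)$, and we find the logarithmic factor and the leading constant for every $N$. For one mode, the logarithmic negativity decays exponentially, at a rate that we determine, and discord is the more robust correlation. For two or more modes the order is reversed: the logarithmic negativity outlives the discord, and the distillable entanglement obeys the same leading decay law as the discord.

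## 1. Introduction

The Jaynes-Cummings (JC) model [1] is the standard setting for the study of correlations between an atom and a quantized field. Under noise, entanglement can vanish in a finite time [2], while quantum discord (QD) [3] often survives [4]. For a coherent field, the two are hard to compare because the mixed state lives in a $2\times\infty$ space.

Dhar, Chatterjee and Ghosh [5] studied a generalized JC model in which one atomic transition exchanges a photon with each of $N$ modes. They mapped the unitary dynamics onto two qubits, and treated atomic dephasing numerically for one mode with a truncated field. They concluded that distillable entanglement suffers sudden death, that QD settles at a small nonzero value, and that QD is more robust than the logarithmic negativity (LN). They also reported qualitatively similar behavior for multimode fields.

For one mode, the dephasing master equation is known to be solvable block by block [6–8]. However, knowing the matrix elements does not determine LN or QD, which require a diagonalization or an optimization in infinite dimensions. The related model with decoherence in the energy basis has been treated for a coherent field by truncation, and its resonant stationary state was noted to have no discord [9]. Recent work on persistent atom-field entanglement concerns unitary evolution [10]. We know of no earlier derivation of the decay laws of these correlations, even for one mode.

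In this article, we obtain these laws for all $N$, all dephasing rates $\gamma>0$ and all nonzero coherent amplitudes. Let $\tau$ be the scaled time, and let $L$, $Q$ and $E_D$ denote LN, QD and distillable entanglement. Define

$$F(\tau)=\left[\frac{(N+1)\,\tau\,(\ln\tau)^N}{4\gamma}\right]^{1/(N+1)} .$$

We prove that $E_D>0$ for every $\tau>0$ and that, as $\tau\to\infty$,

$$-\ln Q\sim 2^{1/(N+1)}F(\tau)\qquad(N\ge1),\tag{1}$$

$$-\ln L\sim\Big[\gamma-\mathrm{Re}\sqrt{\gamma^2-4(\sqrt2-1)^2}\,\Big]\tau\qquad(N=1),\tag{2}$$

$$-\ln L\sim F(\tau),\qquad -\ln E_D\sim2^{1/(N+1)}F(\tau)\qquad(N\ge2).\tag{3}$$

Here $\sim$ means that the ratio tends to one. Thus there is neither sudden death nor residual discord. The robustness of QD over LN holds for one mode, in a precise form, and fails for every $N\ge2$.

Three earlier ideas enter the argument. Projection onto a two-qubit subspace was used to certify JC entanglement in [11]. Stretched exponentials caused by rare, highly occupied states were found for dephased lattice bosons in [12]. Cyclotomic factorization is a classical way to produce consecutive integers with small factors (see [13]), and the degrees of the divisors of $x^n-1$ are studied in [14].

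Section 2 collects the measures and inequalities that we need. Section 3 describes the interaction, and section 4 gives the exact density operator. In section 5, we exclude sudden death and prove (2). In section 6, we prove (1) and (3). Section 7 discusses the results.

## 2. Measures of quantum correlation

We write $S$ for the von Neumann entropy and $D(\rho\|\sigma)$ for the relative entropy, both in bits. The reduced atomic state is $\rho_a$. All states below have finite mean photon number, and hence finite entropy. We use data processing for $D$, together with the bounds

$$\frac{\|\rho-\sigma\|_1^2}{2\ln2}\le D(\rho\|\sigma)\le\log_2\mathrm{tr}\big[(\sigma^{-1/4}\rho\,\sigma^{-1/4})^2\big].\tag{4}$$

The first is Pinsker's inequality. The second is the monotonicity of the sandwiched Rényi divergence in its order [15].

*Entanglement*: Let $\rho^\Gamma$ be the partial transpose on the atom. The negativity $\mathcal N$ is the trace of the negative part of $\rho^\Gamma$, and $L=\log_2(1+2\mathcal N)$ [16]. Any negative eigenvalue of a compression of $\rho^\Gamma$ has modulus at most $\mathcal N$. We need the following facts about $E_D$.

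- $E_D\le L$ [16], and $E_D(\rho)\le D(\rho\|\sigma)$ for every separable $\sigma$ [17].
- If a local filter yields $\rho'$ with probability $q$, then $E_D(\rho)\ge qE_D(\rho')$.
- A two-qubit state $\rho'$ with nonpositive partial transpose is distillable [18].
- Every two-qubit state satisfies the hashing inequality $E_D(\rho')\ge S(\rho'_a)-S(\rho')$ [19].

*Quantum discord*: As in [5], we make projective measurements on the atom. If $\Pi$ denotes such a measurement with its outcome unread, then $Q$ is the least loss of mutual information under $\Pi$. Since $D(\rho\|\Pi\rho)=S(\Pi\rho)-S(\rho)$,

$$Q(\rho)=\min_\Pi\big[D(\rho\|\Pi\rho)-D(\rho_a\|\Pi\rho_a)\big].\tag{5}$$

## 3. Dephased interaction of a two-level atom with a multimode field

Let $\mathcal A=a_1a_2\cdots a_N$, and measure time and dephasing rate in units of the coupling constant. Our $\gamma$ is thus the $\tilde\gamma$ of [5]. At resonance, the master equation in the interaction picture is

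$$\frac{d\rho}{d\tau}=-i[\mathcal A\sigma^++\mathcal A^\dagger\sigma^-,\rho]+\frac\gamma2(\sigma_z\rho\sigma_z-\rho).\tag{6}$$

The change of picture is a local unitary and does not affect the correlations. The initial state is $|e\rangle\otimes\sum_nc_n|n\rangle$, where $n=(n_1,\dots,n_N)$ and

$$c_n=\prod_{j=1}^N e^{-\alpha_j^2/2}\frac{\alpha_j^{n_j}}{\sqrt{n_j!}} .$$

Local phase rotations allow us to take $\alpha_j>0$. We set $c_n=0$ if an entry of $n$ is negative. For a vector $m$, we write $[m]=m_1\cdots m_N$, and $m\pm1$ means that every entry is shifted by $\pm1$.

For each integer $M\ge1$, define $w_M=\sum_{[m]=M}c_{m-1}^2>0$ and

$$|\phi_M\rangle=\frac1{\sqrt{w_M}}\sum_{[m]=M}c_{m-1}|m-1\rangle,\qquad|\chi_M\rangle=\frac1{\sqrt{w_M}}\sum_{[m]=M}c_{m-1}|m\rangle .\tag{7}$$

Each family is orthonormal. Moreover, $\mathcal A^\dagger|\phi_M\rangle=\sqrt M|\chi_M\rangle$ and $\mathcal A|\chi_M\rangle=\sqrt M|\phi_M\rangle$. The states

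$$|M,e\rangle=|e\rangle|\phi_M\rangle,\qquad|M,g\rangle=|g\rangle|\chi_M\rangle$$

therefore span an invariant doublet, on which the Hamiltonian is $\sqrt M\sigma_x$. The initial state is $\sum_M\sqrt{w_M}\,|M,e\rangle$.

Stirling's formula gives

$$-\ln c_{m-1}^2=\sum_jm_j\ln m_j+O\Big(\sum_jm_j\Big).\tag{8}$$

Since $ye^y$ is convex for $y\ge0$, every $m$ with $[m]=M$ satisfies $\sum_jm_j\ln m_j\ge W(M)$, where $W(M)=M^{1/N}\ln M$. There are at most $M^N$ such vectors. Hence, for every $\epsilon>0$,

$$w_M\le C_\epsilon\,e^{-(1-\epsilon)W(M)} .\tag{9}$$

In particular, $\sum_M\sqrt{w_M}<\infty$. Throughout, $C$ and $c$ denote positive constants that do not depend on $\tau$.

## 4. Exact density operator of the atom and the field

The state has the expansion

$$\rho(\tau)=\sum_{M,K\ge1}\sqrt{w_Mw_K}\sum_{a,b\in\{e,g\}}X^{ab}_{MK}(\tau)\,|M,a\rangle\langle K,b| .\tag{10}$$

Each block starts from $|e\rangle\langle e|$ and obeys

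$$\dot X=-i(\sqrt M\sigma_xX-\sqrt KX\sigma_x)+\tfrac\gamma2(\sigma_zX\sigma_z-X).$$

Put $\Delta=\sqrt M-\sqrt K$ and $\Sigma=\sqrt M+\sqrt K$. The pairs $\big(X^{ee}+X^{gg},\,i(X^{eg}+X^{ge})\big)$ and $\big(X^{ee}-X^{gg},\,-i(X^{eg}-X^{ge})\big)$ both solve

$$\dot f=-\omega h,\qquad\dot h=\omega f-\gamma h,\qquad(f,h)(0)=(1,0),$$

with $\omega=\Delta$ and $\omega=\Sigma$, respectively. With $\kappa=\sqrt{\gamma^2/4-\omega^2}$, the solution is

$$f_\omega=e^{-\gamma\tau/2}\Big(\cosh\kappa\tau+\frac{\gamma}{2\kappa}\sinh\kappa\tau\Big),\qquad h_\omega=\omega\,e^{-\gamma\tau/2}\,\frac{\sinh\kappa\tau}{\kappa}.\tag{11}$$

Thus

$$X_{MK}=\frac12\begin{pmatrix}f_\Delta+f_\Sigma&i(h_\Sigma-h_\Delta)\\-i(h_\Sigma+h_\Delta)&f_\Delta-f_\Sigma\end{pmatrix}.\tag{12}$$

For $N=1$, this is the known block solution [6–8]. Since $f^2+h^2$ never increases, $|X^{ab}_{MK}|\le1$, and (10) converges in trace norm. In the Fock basis,

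$$\begin{aligned}
\langle e,n|\rho|e,m\rangle&=c_nc_m\,X^{ee}_{[n+1],[m+1]},&\langle e,n|\rho|g,m\rangle&=c_nc_{m-1}\,X^{eg}_{[n+1],[m]},\\
\langle g,n|\rho|e,m\rangle&=c_{n-1}c_m\,X^{ge}_{[n],[m+1]},&\langle g,n|\rho|g,m\rangle&=c_{n-1}c_{m-1}\,X^{gg}_{[n],[m]}.
\end{aligned}\tag{13}$$

The decay rate at frequency $\omega$ is $\lambda(\omega)=\gamma/2-\mathrm{Re}\,\kappa$. It increases strictly with $|\omega|$ up to $|\omega|=\gamma/2$, and equals $\gamma/2$ beyond that. It satisfies $\lambda(\omega)\ge\min(\omega^2/\gamma,\gamma/2)$, and $\lambda(\omega)\sim\omega^2/\gamma$ as $\omega\to0$. For all real $\omega$,

$$|f_\omega|,\ |h_\omega|\le Be^{-\lambda(\omega)\tau},\qquad B=1+\gamma\tau/2 .\tag{14}$$

For real $\kappa$, this follows from $\sinh(\kappa\tau)/\kappa\le\tau e^{\kappa\tau}$ and $|\omega|\le\gamma/2$. For $\kappa=i\nu$, it follows from $|\sin\nu\tau|\le\min(1,\nu\tau)$ and $|\omega|\le\nu+\gamma/2$.

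As $f_0=1$ and $h_0=0$, the state converges to

$$\rho_\infty=\frac12\sum_Mw_M\big(|M,e\rangle\langle M,e|+|M,g\rangle\langle M,g|\big).\tag{15}$$

This state is separable, is unchanged by a measurement of $\sigma_z$, and has a maximally mixed atomic marginal. The blocks of $\rho-\rho_\infty$ are $Y_{MK}=X_{MK}-\frac12\delta_{MK}\mathbb I$. By (12) and (14),

$$|Y^{ab}_{MK}|\le Be^{-\lambda_{MK}\tau},\qquad\lambda_{MK}=\begin{cases}\lambda(\sqrt M-\sqrt K),&M\ne K,\\ \lambda(2\sqrt M),&M=K.\end{cases}\tag{16}$$

## 5. Entanglement dynamics of the atom-field system

*Absence of sudden death*: The state $|g,0\rangle$ is never populated. Take $m=(M,1,\dots,1)$. The compression of $\rho^\Gamma$ to $|g,0\rangle$ and $|e,m\rangle$ has one zero diagonal entry, and its off-diagonal entry is

$$b_M=\langle g,m|\rho|e,0\rangle=c_{m-1}c_0X^{ge}_{M1}.$$

The other diagonal entry is at most 1, so

$$\mathcal N\ge|b_M|^2/2 .\tag{17}$$

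If $b_M\ne0$, projecting the field onto the span of $|0\rangle$ and $|m\rangle$ gives a two-qubit state with nonpositive partial transpose, and $E_D>0$. It remains to show that the $b_M$ never vanish together.

For $M=(2j-1)^2$, equation (12) gives $X^{ge}_{M1}=-\frac i2(h_{2j}+h_{2j-2})$. An alternating sum telescopes, and $h_0=0$. Hence, for $l>\gamma/4$,

$$2\sum_{j=1}^l\big|X^{ge}_{(2j-1)^2,1}\big|\ge|h_{2l}|\ge e^{-\gamma\tau/2}\,|\sin\tau\nu(l)|,\qquad\nu(l)=\sqrt{4l^2-\gamma^2/4}.\tag{18}$$

Since $\nu''=-\gamma^2/\nu^3$, we have, as $l\to\infty$,

$$\tau\big[\nu(l+1)-2\nu(l)+\nu(l-1)\big]=-(1+o(1))\frac{\gamma^2\tau}{8l^3}.\tag{19}$$

For fixed $\tau>0$ and large $l$, this number lies in $(-\pi,0)$. The three phases therefore cannot all be multiples of $\pi$. By (18), some $b_M$ is nonzero. Thus $E_D>0$ for every $\tau>0$ and every $N$.

*Single-mode lower bound*: For the rest of this section, let $N=1$, $\bar n=\alpha_1^2$ and $\lambda_*=\lambda(\sqrt2-1)$. Equation (2) states that $\mathcal N=e^{-2\lambda_*\tau+o(\tau)}$.

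Suppose first that $\gamma>2(\sqrt2-1)$. Then $\lambda(\sqrt2+1)>\lambda_*$, and $|X^{ge}_{21}|\sim Ce^{-\lambda_*\tau}$. Inequality (17) gives the required lower bound.

Otherwise, $2\lambda_*=\gamma$. Choose $l=\lceil(\gamma^2\tau/8)^{1/3}\rceil$, so that (19) tends to $-1$. For large $\tau$, one of the three phases is then at distance at least $1/5$ from $\pi\mathbb Z$. By (18), some $M=O(\tau^{2/3})$ has

$$|X^{ge}_{M1}|\ge c\,\tau^{-1/3}e^{-\gamma\tau/2}.$$

For this $M$, (8) gives $c_{M-1}=e^{-o(\tau)}$. Hence $\mathcal N\ge e^{-\gamma\tau-o(\tau)}$ by (17).

*Single-mode upper bound*: We compress $\rho^\Gamma$ to photon numbers at most $k=\lceil\tau/\sqrt{\ln\tau}\rceil$. By (9), the discarded part has trace norm at most

$$C\sum_{M>k}\sqrt{w_M}\le e^{-c\tau\sqrt{\ln\tau}},$$

which is negligible. Separating the state $|g,0\rangle$, the compression is

$$\begin{pmatrix}0&b^\dagger\\b&R\end{pmatrix},\qquad R=R_0^{1/2}(\mathbb I+Z)R_0^{1/2}.$$

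The vector $b$ has the entry $b_n$ at $|e,n\rangle$ for $1\le n\le k$, and is zero elsewhere. The matrix $R_0$ is the diagonal matrix of $\rho_\infty$, with entries $w_{n+1}/2$ at $|e,n\rangle$ and $w_n/2$ at $|g,n\rangle$. Since $w_{n+1}/w_n=\bar n/n$, the Hermitian matrix $Z$ has entries

$$Z_{en,em}=2Y^{ee}_{n+1,m+1},\qquad Z_{gn,gm}=2Y^{gg}_{nm},\qquad Z_{en,gm}=2\sqrt{n/m}\;Y^{ge}_{n,m+1},$$

where the last is zero for $n=0$. Each entry is bounded by $2\sqrt{2+|M-K|}\,|Y^{ab}_{MK}|$ for the corresponding indices $M,K\le k+1$.

For $|\omega|\le\gamma/4$, equation (11) gives $|f_\omega|,|h_\omega|\le2e^{-\omega^2\tau/\gamma}$. For larger $|\omega|$, (14) gives the bound $Be^{-\gamma\tau/16}$. Also, $\Delta^2\ge(M-K)^2/[4(k+1)]$. For $M\ne K$, we therefore have

$$|Y^{ab}_{MK}|\le2e^{-\eta(M-K)^2}+Be^{-\gamma\tau/16},\qquad\eta=\frac{\tau}{4\gamma(k+1)}\to\infty .$$

For $M=K$, we have $|Y^{ab}_{MM}|\le Be^{-\lambda(2)\tau}$. Every absolute row sum of $Z$ is thus at most

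$$C\sum_{j\ge1}\sqrt{2+j}\;e^{-\eta j^2}+Ck^{3/2}Be^{-c\tau},$$

which tends to zero. Hence $R\ge R_0/2$ for large $\tau$.

By the Schur complement criterion, the compression becomes positive when $\mu|g,0\rangle\langle g,0|$ is added to it, where

$$\mu=2b^\dagger R_0^{-1}b=\frac{4w_1}{\bar n}\sum_{n=1}^kn\,|X^{ge}_{n1}|^2\le Ck^2B^2e^{-2\lambda_*\tau}.$$

Here we used $\lambda_{n1}\ge\lambda_*$ for all $n\ge1$. The negative part of the compression has trace at most $\mu$, and (2) follows.

## 6. Long-time quantum correlations under atomic phase damping

The longest-lived coherences join neighboring doublets with large $M$. They decay at a rate close to $1/(4\gamma M)$, but they carry a small weight. With $M=r^N$, the two effects combine into the exponent

$$J(r,\tau)=Nr\ln r+\frac{\tau}{4\gamma r^N}.$$

Let $r_\tau=F(\tau)/\ln\tau$. Substitution gives

$$J(yr_\tau,\tau)=\frac{Ny+y^{-N}+o(1)}{N+1}\,F(\tau),\tag{20}$$

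uniformly for $y$ in compact subsets of $(0,\infty)$. The minimum over $y$ is at $y=1$. Very small and very large $y$ are excluded because the two terms of $J$ are monotone. Hence

$$\min_{r\ge1}J(r,\tau)\sim J(r_\tau,\tau)\sim F(\tau).$$

Note also that $F(2\tau)\sim2^{1/(N+1)}F(\tau)$.

*Upper bounds*: For $p=1,2$, define

$$S_p=\sum_{M,K}\sqrt{w_Mw_K}\;e^{-p\lambda_{MK}\tau}.$$

For $M\le K$, we have $\lambda_{MK}\ge\min\{\gamma/2,\,1/[4\gamma(M+1)]\}$. By (9), we also have

$$\sqrt{w_Mw_K}\le C_\epsilon\,e^{-(1-2\epsilon)W(M)}\,e^{-\epsilon[W(M)+W(K)]/2}.$$

The last factor is summable over $M$ and $K$. Replacing $M$ by $M+1$ in the rate does not affect (20). Letting $\epsilon\to0$ after $\tau\to\infty$, we obtain

$$S_p\le e^{-(1-o(1))F(p\tau)}.\tag{21}$$

Each operator $|M,a\rangle\langle K,b|$ has unit trace norm, both before and after partial transposition. Since $\rho_\infty^\Gamma=\rho_\infty$, (16) gives

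$$\|\rho-\rho_\infty\|_1\le4BS_1,\qquad L\le\log_2(1+4BS_1).\tag{22}$$

Next, $\rho_\infty$ is diagonal in the doublet basis, and each $Y_{MM}$ is traceless. The second inequality in (4) therefore gives

$$D(\rho\|\rho_\infty)\le\log_2\Big(1+2\sum_{M,K,a,b}\sqrt{w_Mw_K}\,|Y^{ab}_{MK}|^2\Big)\le\log_2(1+8B^2S_2).\tag{23}$$

To justify this in infinite dimensions, apply (4) to the first $k$ doublets and use the lower semicontinuity of $D$ as $k\to\infty$.

The left side of (23) bounds $E_D$, since $\rho_\infty$ is separable. It also bounds $Q$. Indeed, for the measurement $\Pi_z$ of $\sigma_z$,

$$Q\le D(\rho\|\Pi_z\rho)=D(\rho\|\rho_\infty)-D(\Pi_z\rho\|\rho_\infty)\le D(\rho\|\rho_\infty).$$

Together with (21), this proves the upper bounds on $Q$, $L$ and $E_D$ in (1) and (3).

*Factorization into equal degrees*: To attain these bounds, we need consecutive integers that are both products of $N$ nearly equal factors. We first show that, for every $N\ge2$, there are monic integer polynomials $P_1,\dots,P_N$ of a common degree $d$ such that

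$$P_1(x)\cdots P_N(x)=x^{Nd}-1.\tag{24}$$

For example, $x^6-1=(x^2-1)(x^2+x+1)(x^2-x+1)$.

Let $\varphi$ be Euler's totient. Choose an odd integer $s$ that is a multiple of $3^N$ times the odd part of $N$, and that satisfies

$$(N-1)\varphi(s)+3^N\le s/N .$$

This is possible because $\varphi(s)/s$ becomes arbitrarily small when $s$ has enough prime factors. For a large integer $a$, put $d=2^as/N$. Then $d$ is a multiple of $T=2\cdot3^N$.

The polynomial $x^{Nd}-1$ is the product of the cyclotomic polynomials with indices $2^it$, where $0\le i\le a$ and $t$ divides $s$. For fixed $t$, their degrees are $\varphi(t)$ times $1,1,2,\dots,2^{a-1}$. Subproducts of this family therefore realize the degree $\ell_t\varphi(t)$ for every integer $0\le\ell_t\le2^a$.

Set aside the divisors $t=3,3^2,\dots,3^{N-1}$. The remaining divisors have totients at most $\varphi(s)$, and their total is at least $s-3^N$. We can thus choose from them, greedily, $N-1$ disjoint sets, each with totient sum in $(s/N,\,s/N+\varphi(s)]$.

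Within the $j$th set, raise the coefficients $\ell_t$ from zero in steps of $T$. For large $a$, the total degree can exceed $d$, and each step adds at most $Ts$. We can therefore stop at a degree that falls short of $d$ by a nonnegative multiple of $T$ smaller than $Ts$. Since $\varphi(3^j)$ divides $T$ and $Ts\le2^a$, the family $t=3^j$ supplies this deficit exactly. This defines $P_1,\dots,P_{N-1}$. The unused factors form $P_N$, which proves (24).

*Slowly decaying Fock states*: Fix $N\ge2$ and a small $\epsilon>0$. We show that, for every large $r$, there are integer vectors $m,m',n,n'$, with all entries in $[(1-\epsilon)r,(1+\epsilon)r]$, such that

$$[m]=M,\qquad[n+1]=M-1\tag{25}$$

for some integer $M$, and

$$[m'+1]=[m+1],\qquad[n']=[n],\qquad[m']\le M-cr^{N-1},\qquad[n'+1]\ge M+cr^{N-1}.\tag{26}$$

The constant $c>0$ may depend on $\epsilon$.

Put $x=z(z+1)$, with $z$ an integer, and define

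$$m_1=z^{d+1}(z+1)^{d-1},\qquad m_2=z^{d-1}(z+1)^{d+1},\qquad m_j=x^d\ \ (j\ge3),\qquad n_j=P_j(x)-1 .$$

All of these are monic polynomials of degree $2d$ in $z$, and (25) follows from (24). The polynomials $U_1=m_1+1$ and $U_2=m_2+1$ are distinct. So are $n_1$ and $n_2$, because $x^{Nd}-1$ has no repeated factor.

Fix $z_0$ so large that these four polynomials are positive at $z_0$, and that the ratios

$$\beta=U_2(z_0)/U_1(z_0),\qquad\beta'=n_2(z_0)/n_1(z_0)$$

differ from 1, but by less than $\epsilon/2$. Restrict $z$ to be congruent to $z_0$ modulo the product of the four values. Each polynomial is then divisible by its own value at $z_0$. Hence

$$m'=(\beta U_1-1,\ U_2/\beta-1,\ m_3,\dots,m_N),\qquad n'=(\beta'n_1,\ n_2/\beta',\ n_3,\dots,n_N)$$

are integer vectors, and they satisfy the two equalities in (26). Along this progression, we can choose $z$ with $z^{2d}\sim r$. Expanding the products gives

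$$[m]-[m']\sim(\beta+\beta^{-1}-2)\,r^{N-1},\qquad[n'+1]-[n+1]\sim(\beta'+\beta'^{-1}-2)\,r^{N-1}.$$

Both coefficients are positive, so (26) holds. For $N=1$, we need only (25), and we take $m=M=\lfloor r\rfloor$ and $n=M-2$.

From now on, $r$ is either $r_\tau$ or $r_{2\tau}$, and $\tau\to\infty$ at fixed $\epsilon$. By (8), every amplitude $c_y$ or $c_{y-1}$, with $y$ one of the vectors above, equals

$$\exp\big[-(1+O(\epsilon))\tfrac12Nr\ln r\big].\tag{27}$$

Consider the matrix element

$$\xi=\langle e,n|\rho|g,m\rangle=c_nc_{m-1}X^{eg}_{M-1,M}.$$

In this block, $\Delta^2\sim1/(4M)$. Equation (11) gives $|h_\Delta|\sim(|\Delta|/\gamma)\,e^{-\lambda(\Delta)\tau}$, whereas $h_\Sigma$ is exponentially small in $\tau$. Thus

$$|\xi|=\exp\big[-(1+O(\epsilon))J(r,\tau)\big].\tag{28}$$

We will also use the following observation for $N\ge2$. If two doublet indices of order $r^N$ differ by at least $cr^{N-1}$, then $|\Delta|\ge c'r^{N/2-1}\ge c'$ for some $c'>0$. By (16), that block is exponentially small in $\tau$. It is then negligible compared with any quantity of size $e^{-O(F(\tau))}$.

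*Lower bound on discord*: Take $r=r_{2\tau}$. We claim that the atomic operator $V=\langle n|\rho|m\rangle$ satisfies

$$V=\xi\,|e\rangle\langle g|+o(|\xi|).$$

By (13), its other three entries involve the index pairs $(M-1,[m+1])$, $([n],M)$ and $([n],[m+1])$. For $N\ge2$, the indices in each pair differ by at least $cr^{N-1}$, and the observation above applies. For $N=1$, they differ by at least 2, and the amplitudes differ from those in $\xi$ only by powers of $M$. These entries are then at most $|\xi|\,\tau^Ce^{-c\tau/M}=o(|\xi|)$. This proves the claim.

Let $\Pi$ be the measurement in any atomic basis. Both diagonal entries of $|e\rangle\langle g|$ in that basis have modulus at most $1/2$. In the Hilbert-Schmidt norm, we therefore have

$$\|V-\Pi V\|_2^2\ge\big(\tfrac12-o(1)\big)|\xi|^2,$$

uniformly in $\Pi$.

Let $P$ project the field onto the span of $|n\rangle$ and $|m\rangle$, and put $q=\mathrm{tr}(P\rho)$. By (13) and (27),

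$$q\le e^{-(1-O(\epsilon))Nr\ln r}.$$

The field measurement $\{P,\mathbb I-P\}$ commutes with $\Pi$, and it has the same outcome probabilities on $\rho$ and $\Pi\rho$. Data processing and Pinsker's inequality give

$$D(\rho\|\Pi\rho)\ge\frac{\|P(\rho-\Pi\rho)P\|_1^2}{2q\ln2}\ge\frac{|\xi|^2}{4q}\ge e^{-(1+O(\epsilon))F(2\tau)}.\tag{29}$$

In the last step, we used (28) and the identity $2J(r,\tau)-Nr\ln r=J(r,2\tau)$.

It remains to bound the term subtracted in (5). A qubit satisfies $1-S(\rho_a)\le\|\rho_a-\mathbb I/2\|_1^2$. By (21) and (22),

$$D(\rho_a\|\Pi\rho_a)\le1-S(\rho_a)\le(4BS_1)^2\le e^{-(2-o(1))F(\tau)}.$$

Since $2^{1/(N+1)}<2$, this is negligible compared with (29) when $\epsilon$ is small. Both estimates are uniform in $\Pi$. Letting $\epsilon\to0$ completes the proof of (1).

*Lower bounds on multimode entanglement*: For $N\ge2$, define the unit vectors

$$|u\rangle=\frac{c_{m'}|m\rangle-c_m|m'\rangle}{\sqrt{c_m^2+c_{m'}^2}},\qquad|v\rangle=\frac{c_{n'-1}|n\rangle-c_{n-1}|n'\rangle}{\sqrt{c_{n-1}^2+c_{n'-1}^2}} .$$

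By (7) and the equalities in (26), $|u\rangle$ is orthogonal to every $|\phi_K\rangle$, and $|v\rangle$ is orthogonal to every $|\chi_K\rangle$. Hence, at all times,

$$\rho|e,u\rangle=\rho|g,v\rangle=0.\tag{30}$$

The coherence $\zeta=\langle e,v|\rho|g,u\rangle$ is a sum of four terms. One is $\xi$ multiplied by two coefficients, each at least $e^{-O(\epsilon)r\ln r}$ by (27). The other three involve the index pairs $(M-1,[m'])$, $([n'+1],M)$ and $([n'+1],[m'])$. They are exponentially small in $\tau$, by the inequalities in (26). Therefore

$$|\zeta|\ge\exp\big[-(1+O(\epsilon))J(r,\tau)\big].\tag{31}$$

By (30), the compression of $\rho^\Gamma$ to $|e,u\rangle$ and $|g,v\rangle$ has zero diagonal. Its eigenvalues are $\pm|\zeta|$, so $\mathcal N\ge|\zeta|$. Taking $r=r_\tau$ and then $\epsilon\to0$ proves the first part of (3).

For the second part, take $r=r_{2\tau}$. Apply to the field the filter $(|0\rangle\langle v|+|1\rangle\langle u|)/\sqrt2$, which has norm at most 1 and maps into a qubit. By (27), it succeeds with probability $q'\le e^{-(1-O(\epsilon))Nr\ln r}$.

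By (30), the resulting state $\rho'$ is supported on $|e,0\rangle$ and $|g,1\rangle$, with off-diagonal element $\zeta/(2q')$. For such a state, $S(\rho'_a)-S(\rho')=D(\rho'\|\mathrm{diag}\,\rho')$. The hashing and Pinsker inequalities then give

$$E_D(\rho)\ge q'D(\rho'\|\mathrm{diag}\,\rho')\ge\frac{|\zeta|^2}{2q'\ln2}\ge e^{-(1+O(\epsilon))F(2\tau)}.$$

Letting $\epsilon\to0$ completes the proof of (3).

## 7. Discussions

The relative robustness of entanglement and discord in this model depends on the number of modes. For one mode,

$$Q=\exp\Big[-(1+o(1))\sqrt{\tau\ln\tau/\gamma}\,\Big],$$

whereas $L$ and $E_D$ are exponentially small. The highly excited doublets sustain the discord, but the leading negativity comes from the unpopulated state $|g,0\rangle$.

For $N\ge2$, different Fock states share the same Rabi frequency. This produces the unpopulated vectors (30) at arbitrarily high photon numbers, and the slow coherences then carry distillable entanglement. We obtain

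$$Q=L^{\,2^{1/(N+1)}+o(1)},\qquad E_D=Q^{\,1+o(1)} .$$

Thus $L/Q$ tends to zero for one mode and to infinity for every $N\ge2$. The reversal reflects the fact that multimode LN is linear in the slow coherences, while the entropic measures are quadratic in them. Between the two entropic measures, discord has no advantage in the leading exponent.

These laws are not visible at a fixed optical truncation. If the input is cut off at a fixed photon number, only finitely many $w_M$ are nonzero, and (22) and (23) force both $L$ and $Q$ to decay exponentially. The plateau of QD reported in [5] is therefore a transient even in the truncated model. A plausible explanation is the small rate $1/(4\gamma M)$, which is about $1/40$ for $\gamma=1$ and $M\approx10$.

Equations (1) and (3) also hold if dephasing is switched on at a fixed time $\tau_0$, as in the second protocol of [5]. In that case, $(f,h)$ starts from $(\cos\omega\tau_0,\sin\omega\tau_0)$ at $\tau_0$. This changes (14) only by a constant factor and preserves the small-$\omega$ form of $h_\omega$ used in (28). Section 6 needs no other property of the time dependence.

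Our results determine the leading term of each logarithm, which does not depend on the coherent amplitudes. The stretched-exponential regime requires $r_\tau$ to be much larger than the mean photon numbers, so it sets in late for intense fields. We have assumed resonance, an initially excited atom and no photon loss. The effect of relaxing these assumptions, and the exact decay rate of $E_D$ for one mode, remain open.
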